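# The exact regularity of the damping in $L^p$–$L^q$ estimates for weakly dissipative waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wirth proved $L^p$–$L^q$ decay estimates for $u_{tt}-\Delta u+b(t)u_t=0$ on $\mathbb R^n$, assuming symbol bounds on $2\lceil n/2\rceil+1$ derivatives of $b$. Let $\kappa=\frac{n-1}2(\frac1p-\frac1q)$. For $\kappa>1$ we characterize the measurable coefficients $0\le b\lesssim(1+t)^{-1}$ for which a strengthened, scale-invariant form of his estimate holds. They are those with Hölder–Zygmund regularity $\kappa-1$ that satisfy an explicit growth condition. For $\kappa\le1$ a Dini condition is enough regularity. For $p<2$ and $\kappa<1$ no regularity is needed if the oscillation of $tb(t)$ is below an explicit sharp threshold. In particular, the optimal number of derivatives in Wirth's theorem is $\max\{1,\lceil(n-3)/2\rceil\}$.

## 1. Introduction

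We study
$$u_{tt}-\Delta u+b(t)u_t=0,\qquad t\ge0,\quad x\in\mathbb R^n,$$
with Schwartz data. Throughout, $1<p\le2$, $\frac1p+\frac1q=1$, and
$$\theta=\frac1p-\frac1q,\qquad \kappa=\frac{n-1}2\theta,\qquad r=\frac{n+1}2\theta,\qquad \lambda(t)=\exp\Big(\frac12\int_0^tb\Big).$$
Thus $r=\theta+\kappa=n\theta-\kappa$. Put
$$\Lambda_t=\big((1+t)^{-2}-\Delta\big)^{1/2},\qquad U(t)=(\Lambda_tu(t),u_t(t)).$$
This is Wirth's micro-energy with a smooth weight. Its $L^q$ norm controls those of $\nabla u$, $u_t$ and $(1+t)^{-1}u$.

### Known results

Wirth [1] (see also [2]) assumes:

- **(A1)** $b\ge0$;
- **(A2)$_k$** $|b^{(j)}(t)|\lesssim(1+t)^{-1-j}$ for $0\le j\le k$;
- **(A3)** $\limsup_{t\to\infty}tb(t)<1$.

With $k=2\lceil n/2\rceil+1$, his main decay theorem is
$$\|U(t)\|_q\lesssim\lambda(t)^{-1}(1+t)^{-\kappa}\|\Lambda_0^{n\theta}U(0)\|_p.\tag{W}$$

The coefficient $\mu/(1+t)$ is treated explicitly in [3], and in [4] for other dispersion relations. The method of [1] was extended to systems by Ruzhansky and Wirth [5] and by Wirth [6]. Section 5.3 of [6] goes beyond (A3), still for smooth symbol-like $b$.

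For rough or rapidly oscillating $b=O(1/t)$, the results I know concern $p=2$. They include those of Hirosawa–Wirth [7], Ghisi–Gobbino [8, 9] and Hirosawa–Nakajima [10]. Ghisi and Gobbino prove that the energy is $O(t^{-\min(\mu,2)})$ for measurable $\mu/t\le b\le M/t$. They also show that resonance can destroy (W) at $p=2$.

To my knowledge, the regularity needed for $p<2$ had not been determined, and (W) was not known for general measurable coefficients for any such $p$.

### New results

Our standing assumption is that $b$ is real and measurable, with
$$|b(t)|\le\frac M{1+t},\qquad \int_0^t\lambda(\tau)^2\,d\tau\le M(1+t)\lambda(t)^2\tag{S}$$
for some $M\ge1$. The second inequality is automatic if $b\ge0$. We consider the estimate
$$\|U(t)\|_q\le C\,\frac{\lambda(s)}{\lambda(t)}(t-s)^{-\kappa}\|\Lambda_s^rU(s)\|_p,\qquad 0\le s<t.\tag{D}$$
It is uniform in the initial time and loses only $r$ derivatives, as for free waves. It implies (W). For $t\ge1$ this is because $r\le n\theta$. For $t\le1$, (W) follows from the energy inequality and Sobolev embedding.

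We use three conditions on $b$. The first is a growth condition:
$$\int_s^t\frac{\lambda(s)\lambda(t)}{\lambda(\tau)^2}\,d\tau\lesssim(1+t)\Big(\frac{1+t}{1+s}\Big)^r,\qquad0\le s\le t.\tag{L}$$
If $b\ge0$, the integrand is at most $\lambda(t)/\lambda(\tau)$, so (L) holds whenever $\limsup tb(t)<2+2r$.

The second is scale-invariant regularity in the Hölder–Zygmund space $\mathcal C^\ell=B^\ell_{\infty,\infty}(\mathbb R)$, $\ell>0$:
$$\sup_{T>0}\|\chi(\cdot)\,Tb(T\,\cdot)\|_{\mathcal C^\ell}<\infty\quad\text{for every }\chi\in C_c^\infty(0,\infty).\tag{R$_\ell$}$$
It follows from (A2)$_k$ if $k\ge\ell$.

The third is
$$\sup_{h>0}\int_h^\infty|b(t+h)-b(t)|\,dt<\infty.\tag{B}$$
Under (S), it holds if $b$ is monotone or integrable. It also holds if $t|b(t+h)-b(t)|\le\omega(h/t)$ for $0<h\le t$, where $\int_0^1\omega(x)\,dx/x<\infty$. In particular, it follows from (A2)$_1$.

Finally, set
$$\gamma(b)=\frac1{2\pi}\Big(\limsup_{t\to\infty}tb(t)-\liminf_{t\to\infty}tb(t)\Big).$$

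**Theorem 1.** *Assume (S) and $\kappa>1$. Then (D) holds if and only if (L) and (R$_{\kappa-1}$) hold.*

**Theorem 2.** *Assume (S) and $\kappa\le1$. Suppose that either (B) holds or $\gamma(b)<\min\{\theta,1-\kappa\}$. Then (D) holds if and only if (L) holds.*

For example, let $n\le3$ and $1<p<2$. Then (D) holds for every bounded measurable $b\ge0$ with $tb(t)\to0$.

Both thresholds are sharp already for the weaker estimate (W).

**Theorem 3.** *In each of the following cases (W) fails, even if $\Lambda_0^{n\theta}$ is replaced by any power of $\Lambda_0$.*

*(a) $b(t)=\varepsilon(1+t)^{-\sigma}(1+\cos2t)$, where $1<\sigma<\kappa$ and $\varepsilon>0$ is small.*

*(b) $(1+t)b(t)$ equals $\mu_-$ where $\cos2t>0$ and $\mu_+$ elsewhere, with $0\le\mu_-<\mu_+$ and*
$$\gamma(b)=\frac{\mu_+-\mu_-}{2\pi}>\min\{\theta,1-\kappa\}.$$

**Corollary.** *Assumptions (A1), (A2)$_k$ and (A3) imply (W) for all $p\in(1,2]$ if and only if $k\ge\max\{1,\lceil(n-3)/2\rceil\}$. In that case they also imply (D).*

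*Proof.* Sufficiency follows from Theorems 1 and 2, since $\kappa-1\le(n-3)/2$. If $1\le k<(n-3)/2$, choose $p$ with $\kappa>k+1$ and use Theorem 3(a) with $\sigma=k+1$. If $k=0$, use Theorem 3(b) with $p=2$, $\mu_-=0$ and $\mu_+=1/2$. ∎

For $\kappa\le1$ we do not characterize the individual admissible coefficients, and we leave the case $\gamma(b)=\min\{\theta,1-\kappa\}$ open.

The mechanism is that oscillations of $b$ near time $t/2$ create a time-reversed wave, which refocuses at time $t$. This is the time-mirror effect of [11]. We expand the solution in the number of reversals, as in Kac's treatment of the telegraph equation [12]. The frequency zones and the diagonalization follow [1], but we diagonalize only a mollified coefficient. The resonance used in Theorem 3(b) is the one found in [8, 9].

## 2. Preliminaries

Write $\rho=|\xi|$, $\langle y\rangle=1+|y|$ and $a=-b/2$. The vector $v=\lambda(t)(\hat u_t+i\rho\hat u,\ \hat u_t-i\rho\hat u)$ solves
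$$v'=(i\rho Z+a(t)X)v,\qquad Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad X=\begin{pmatrix}0&1\\1&0\end{pmatrix}.\tag{2.1}$$
Let $V(t,s,\rho)$ be its propagator and let $E(t)=e^{i\rho tZ}$. We index components by $\pm$.

**The Duhamel series.** For a system $w'=(i\rho Z+G(t,\rho))w$, the entries of the propagator are sums of the terms
$$\int_{s<\tau_1<\dots<\tau_k<t}e^{i\rho y}\prod_{j=1}^kG_{\epsilon_j\epsilon_{j-1}}(\tau_j,\rho)\,d\tau,\qquad y=\sum_{j=0}^k\epsilon_j(\tau_{j+1}-\tau_j).\tag{2.2}$$
Here $k\ge0$, $\epsilon_j=\pm$, $\tau_0=s$ and $\tau_{k+1}=t$. The term belongs to the entry $(\epsilon_k,\epsilon_0)$. For (2.1), only alternating signs occur.

**The Wiener algebra.** Let $A$ be the algebra of functions $\int e^{i\rho y}d\mu(y)$, normed by the total variation of $\mu$. For a compact interval $I$, let $A(I)$ be the algebra of restrictions to $I$, with the quotient norm. It contains $C^2(I)$ continuously. Matrices are normed by the largest column sum, so $\|E(t)\|_A=1$.

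By (2.2),
$$\begin{gathered}\|V(t,s)\|_A\le e^{\int_s^t|a|},\qquad V(t,s)-E(t-s)=\int_{|y|\le t-s}e^{i\rho y}k_{t,s}(y)\,dy,\\ \|k_{t,s}\|_\infty\le e^{\int_s^t|a|}\sup_{[s,t]}|a|.\end{gathered}\tag{2.3}$$
For the last bound, use $y$ in place of $\tau_k$ as an integration variable, noting that $\partial y/\partial\tau_k=\pm2$.

**Multipliers.** Write $\|m\|_{p,q}$ for the norm of $m(|D|):L^p\to L^q$. A *cutoff* is a function $\psi\in C_c^\infty(0,\infty)$, and constants may depend on it. Let $I\subset(0,\infty)$ be a compact interval with $\operatorname{supp}\psi$ in its interior. Young's inequality gives
$$\|hm\psi\|_{p,q}\lesssim\|h\|_{C^{n+1}(I)}\|m\psi\|_{p,q}.$$
We call a family *uniformly smooth* if it is bounded in $C^{n+1}(I)$.

By the standard stationary phase estimate, the kernel of $e^{iy|D|}\psi(|D|)$ is $O(\langle y\rangle^{-(n-1)/2}\langle|x|-|y|\rangle^{-2})$. Interpolating the resulting $L^1\to L^\infty$ bounds with Plancherel's theorem gives, for sets $J$ of finite measure,
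$$\|e^{i\rho y}\psi\|_{p,q}\lesssim\langle y\rangle^{-\kappa},\qquad\Big\|\psi\int_Je^{i\rho y}K(y)\,dy\Big\|_{p,q}\lesssim\frac{|J|^{1-\theta}\sup_J|K|}{\langle\operatorname{dist}(J,0)\rangle^{\kappa}}.\tag{2.4}$$

In the other direction,
$$\Big|\int m(\rho)\psi(\rho)e^{-i\rho y}\,d\rho\Big|\lesssim\langle y\rangle^{n+1}\|m\psi\|_{p,q}.\tag{2.5}$$
To see this, take a cutoff $\tilde\psi$ equal to $1$ on $\operatorname{supp}\psi$. Test the operator on the pair of functions with Fourier transforms $\tilde\psi(|\xi|)$ and $|\xi|^{1-n}e^{-iy|\xi|}\tilde\psi(|\xi|)$.

**Scaling.** We have $\|m(\cdot/R)\|_{p,q}=R^{n\theta}\|m\|_{p,q}$. The coefficient $a_T(t)=Ta(Tt)$ satisfies $|a_T(t)|\le M/t$. Its propagator is $V_T(t,s,\rho)=V(Tt,Ts,\rho/T)$. Conditions (R$_\ell$) and (B) pass from $a$ to $a_T$ with the same constants.

## 3. Reduction to unit frequency

**Proposition 4.** *Assume (S). Then (D) holds if and only if (L) holds and, for every cutoff $\psi$,*
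$$\|\psi V_T(t,s)\|_{p,q}\lesssim\langle t-s\rangle^{-\kappa}\qquad(T>0,\ 1\le s\le t).\tag{F}$$

*Proof.* Let $h_t(\rho)$ be the symbol of $\Lambda_t$, and write $\hat U(t)=\mathcal E(t,s,\rho)\hat U(s)$. Then
$$\mathcal E(t,s)=\frac{\lambda(s)}{\lambda(t)}B_tV(t,s)B_s^{-1},\qquad B_t=\frac12\begin{pmatrix}h_t/(i\rho)&-h_t/(i\rho)\\1&1\end{pmatrix}.\tag{3.1}$$
When $R(1+t)\ge1$, the functions $B_t(R\rho)^{\pm1}$ and $(h_t(R\rho)/R)^{\pm r}$ are uniformly smooth. Taking $R=1/T$, we see that (D) implies (F) for $t-s\ge1$. For bounded $t-s$, (F) always holds by (2.3) and (2.4).

*Low frequencies.* Put
$$H=\int_s^t\frac{\lambda(s)^2}{\lambda(\tau)^2}\,d\tau,\qquad\Gamma(t,s)=\frac{1+s+H}{1+t}.$$
The function $\lambda(\tau)$ changes by a bounded factor when $1+\tau$ doubles. Hence $\lambda(s)^2/\lambda(t)^2\lesssim\Gamma(t,s)$, and $H\gtrsim1+s$ if $1+t\ge2(1+s)$. Consequently (L) is equivalent to
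$$\Gamma(t,s)\lesssim\frac{\lambda(s)}{\lambda(t)}\Big(\frac{1+t}{1+s}\Big)^r.\tag{3.2}$$
Both are automatic when $1+t\le2(1+s)$.

Let $f''+bf'+\rho^2f=0$ with $\rho\in\mathbb C$, and let $Y(t)=\sup_{[s,t]}|f|$. From $(\lambda^2f')'=-\rho^2\lambda^2f$ and (S),
$$\Big|f'(t)-\frac{\lambda(s)^2}{\lambda(t)^2}f'(s)\Big|\le M|\rho|^2(1+t)Y(t).\tag{3.3}$$
Gronwall's inequality gives $Y(t)\le(|f(s)|+H|f'(s)|)e^{M|\rho|^2(1+t)^2}$. So, for bounded $|\rho|(1+t)$,
$$\frac{|f(t)|}{1+t}+|f'(t)|\lesssim\Gamma(t,s)\Big(\frac{|f(s)|}{1+s}+|f'(s)|\Big).$$
The fundamental solutions are entire in $\rho$. Cauchy's estimates therefore show that
$$\mathcal E(t,s,R\rho)/\Gamma(t,s)\ \text{ is uniformly smooth for }R(1+t)\le1.\tag{3.4}$$

*(D) implies (L).* Take $f(s)=0$, $f'(s)=1$ and $R=c/(1+t)$ with $c$ small. By (3.3), $f(t)\ge H/2$ for $R\le\rho\le2R$. Then (2.5) and scaling give
$$\|\mathcal E(t,s)h_s^{-r}\|_{p,q}\gtrsim R^{n\theta}\frac H{1+t}(1+s)^r.$$
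For $1+t\ge2(1+s)$, comparison with (D) gives (L).

*(F) and (L) imply (D).* As in Brenner [13], we use the embeddings $L^p\subset\dot B^0_{p,2}$ and $\dot B^0_{q,2}\subset L^q$. It then suffices to show, uniformly in $R>0$, that
$$\mathcal N_R:=\frac{\lambda(t)}{\lambda(s)}\|\psi(\cdot/R)\mathcal E(t,s)h_s^{-r}\|_{p,q}\lesssim(t-s)^{-\kappa}.$$
First note that
$$\|\psi(\cdot/R)V(t,s)\|_{p,q}\lesssim R^{n\theta}\langle R(t-s)\rangle^{-\kappa}\quad\text{if }R(1+s)\ge1.\tag{3.5}$$
For $Rs\ge1$ this is (F). Otherwise $\int_s^{1/R}|a|\le M$, so propagation within $[s,1/R]$ contributes only a uniformly smooth factor.

There are three cases.

- If $R(1+s)\ge1$, then (3.1) and (3.5) give $\mathcal N_R\lesssim R^{n\theta-r}(R(t-s))^{-\kappa}=(t-s)^{-\kappa}$.
- If $R(1+t)\le1$, then (3.2) and (3.4) give $\mathcal N_R\lesssim R^{n\theta}(1+t)^r\le(1+t)^{-\kappa}$.
- Otherwise, factor $\mathcal E(t,s)=\mathcal E(t,\tau)\mathcal E(\tau,s)$ at $1+\tau=1/R$. Use (3.5) for the first factor, and (3.2) and (3.4) for the second. This gives $\mathcal N_R\lesssim R^{n\theta-r}\langle R(t-\tau)\rangle^{-\kappa}=(1+t)^{-\kappa}$. ∎

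## 4. Theorem 1: sufficiency

In this section we write $a,V$ for $a_T,V_T$. All constants are independent of $T$.

**Lemma 5.** *Assume either (i) $\kappa>1$ and (R$_{\kappa-1}$), or (ii) (B). There are $t_0\ge1$ and matrices $N(t,\rho)$ on $[t_0,\infty)\times I$, with $N^{\pm1}$ uniformly smooth, such that $v=Nw$ transforms (2.1) into $w'=(i\rho Z+G)w$. Here*
$$\|G(t)\|_{C^{n+1}(I)}\lesssim t^{-\kappa}\ \text{ in case (i)},\qquad\int_{t_0}^\infty\|G(t)\|_{C^{n+1}(I)}\,dt\lesssim1\ \text{ in case (ii)}.$$

*Proof.* In case (i), put $\ell=\kappa-1$ and fix an integer $m>\ell$. We may take $a$ continuous on $(0,\infty)$.

Let $\nu$ be a finite signed measure on $[0,1]$ that annihilates polynomials of degree less than $m$. Take $\chi=1$ on $[1,2]$ in (R$_\ell$), and apply Taylor's formula to the Littlewood–Paley pieces of $\chi(\cdot)\,ta(t\,\cdot)$. For $t\ge1$ we get
$$\Big|\int a(t+h)\,d\nu(h)\Big|\lesssim t^{-1}\sum_{j\ge0}2^{-j\ell}\min\{1,(2^j/t)^m\}\lesssim t^{-\kappa}.$$
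Choose a real $\phi\in C_c^\infty(0,1)$ with integral $1$ and vanishing moments of orders $1,\dots,m-1$. Then $\alpha(t)=\int a(t+h)\phi(h)\,dh$ satisfies
$$|a-\alpha|\lesssim t^{-\kappa},\qquad|\alpha^{(j)}|\lesssim t^{-1}\ \ (j\ge0),\qquad|\alpha^{(j)}|\lesssim t^{-\kappa}\ \ (j\ge m).$$

Define
$$z_1=\alpha,\qquad z_{j+1}=-z_j'-\alpha\sum_{k=1}^{j-1}z_kz_{j-k},\qquad z=\sum_{j=1}^{m^2}\frac{z_j}{(2i\rho)^j},$$
and let
$$e=z'+2i\rho z-\alpha+\alpha z^2.$$
Give $\alpha^{(j)}$ weight $j+1$. Then $z_j$ has weight $j$. By the recursion, $e$ is a polynomial in $1/\rho$ whose coefficients are sums of monomials of weight greater than $m^2$. Each such monomial either contains a derivative of order at least $m$, or has at least $m+1>\kappa$ factors. Hence $e=O(t^{-\kappa})$ in $C^{n+1}(I)$.

In case (ii), take $\alpha(t)=\int_0^1a(t+h)\,dh$ and $z=\alpha/(2i\rho)$, and define $e$ by the same formula. By (B), both $a-\alpha$ and $\alpha'=a(\cdot+1)-a$ are bounded in $L^1(1,\infty)$. So is the $C^{n+1}(I)$ norm of $e=z'+\alpha z^2$.

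In both cases $z=O(1/t)$. Put
$$N_0=\begin{pmatrix}1&\bar z\\z&1\end{pmatrix},\qquad\Omega=\alpha\begin{pmatrix}z&0\\0&\bar z\end{pmatrix},\qquad N_1=\exp\Big(-\int_t^\infty\Omega\Big),\qquad N=N_0N_1.$$
Since $\Omega=O(t^{-2})$, the matrices $N^{\pm1}$ are uniformly smooth for large $t$. Direct multiplication gives
$$(i\rho Z+\alpha X)N_0-N_0'-N_0(i\rho Z+\Omega)=-\begin{pmatrix}0&\bar e\\e&0\end{pmatrix}.$$
Therefore
$$G=N^{-1}\left[(a-\alpha)XN_0-\begin{pmatrix}0&\bar e\\e&0\end{pmatrix}\right]N_1,$$
which has the stated bounds. ∎

**Lemma 6.** *Let $\sigma>1$, $k\ge1$ and $0\le s<t$. For any signs in (2.2),*
$$\int_{s<\tau_1<\dots<\tau_k<t}\langle y\rangle^{-\sigma}\prod_{j=1}^k\langle\tau_j\rangle^{-\sigma}\,d\tau\le\frac{C_\sigma^k}{(k-1)!}\langle t-s\rangle^{-\sigma}.$$

*Proof.* If all signs agree, then $|y|=t-s$ and the claim is clear. Otherwise let $\tau_j$ be the time of the last sign change.

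Where $\tau_j-s\le(t-s)/4$, we have $|y|\ge(t-s)/2$, and the claim is again clear. Elsewhere, $\langle\tau_j\rangle^{-\sigma}\lesssim\langle t-s\rangle^{-\sigma}$. Since $\partial y/\partial\tau_j=\pm2$, the integral of $\langle y\rangle^{-\sigma}$ in $\tau_j$ is bounded. The remaining ordered variables contribute at most $C^{k-1}/(k-1)!$. ∎

Now assume $\kappa>1$ and (R$_{\kappa-1}$), and expand the propagator of $w$ by (2.2). By Lemma 5 and (2.4), each integrand, multiplied by $\psi$, has $(p,q)$ norm at most
$$C^{k+1}\langle y\rangle^{-\kappa}\prod_j\langle\tau_j\rangle^{-\kappa}.$$
Apply Lemma 6 and sum over $k$ and the signs. This proves (F) for $s\ge t_0$. Propagation within $[1,t_0]$ contributes a uniformly smooth factor, so (F) holds in general. If (L) also holds, Proposition 4 gives (D).

## 5. Theorem 1: necessity

By Proposition 4, it remains to show that (F) implies (R$_\ell$), where $\ell=\kappa-1>0$. We isolate the term of (2.2) that is linear in $a$, and absorb the other terms.

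Fix an integer $m>\ell$. Let $(P_j)_{j\ge0}$ be a Littlewood–Paley decomposition on $\mathbb R$. For $j\ge1$, let $P_j$ have the real even symbol $\varphi(2^{-j}\cdot)$ and kernel $\phi_j$. For a constant $L\ge4M$ to be chosen, set
$$f_T=a_T\mathbf 1_{[L/4,\infty)},\qquad\|f_T\|_\infty\le\varepsilon:=4M/L\le1.$$
For $Q\ge1$ put $w_j=\min\{2^{j\ell},Q\}$ and
$$\Phi=1+\sup\{w_j|P_jf_T(x)|:\ T>0,\ j\ge0,\ L\le x\le2L\}.$$
This is finite because the weights are bounded. We bound it independently of $Q$. In Steps 1–5, constants do not depend on $L,Q,T,x,j$.

**Step 1: the information in (F).** Fix $T>0$, $j\ge1$ and $x\in[L,2L]$. Write $f=f_T$ and $J=[s,t]=[x-\frac12,x+\frac12]$. For odd $k$ define
$$S_k(g_1,\dots,g_k)=\int_{s<\tau_1<\dots<\tau_k<t}\phi_j(x-\zeta)\prod_{i=1}^kg_i(\tau_i)\,d\tau,\qquad\zeta=\tau_1-\tau_2+\dots+\tau_k.$$
In the entry $(V_T)_{+-}$, the phase in (2.2) is $y=2(x-\zeta)$. Hence
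$$\sum_{k\text{ odd}}S_k(f,\dots,f)=\frac2\pi\operatorname{Re}\int_0^\infty\varphi(2^{1-j}\rho)(V_T)_{+-}(t,s,\rho)\,d\rho.$$
We have $V_T(t,s,2^j\rho)=V_{2^{-j}T}(2^jt,2^js,\rho)$. So (F) and (2.5) bound the right side by $C2^j2^{-j\kappa}$. Also $S_1(f)=P_jf(x)+O(2^{-jm})$. Thus
$$|P_jf(x)|\le C2^{-j\ell}+\sum_{k\ge3\text{ odd}}|S_k(f,\dots,f)|.\tag{5.1}$$

**Step 2: splitting $f$.** We have $f_T(\tau)=\frac12f_{2T}(\tau/2)$ for $\tau\ge L/2$, and $f_T(\tau)=2f_{T/2}(2\tau)$ for $\tau\ge L/4$. These dilations shift the Littlewood–Paley index by one. By the rapid decay of the kernels,
$$|P_if|\le C\Phi/w_i+C2^{-im}\le C\Phi/w_i\quad\text{on }[L/2,4L].\tag{5.2}$$
For $i\le1$, this bound is trivial.

Write $f=g+F'$, where
$$g=\sum_{i\le j}P_if,\qquad F=\sum_{i>j}\partial^{-1}P_if.$$
The second series converges uniformly, $F$ is Lipschitz, and $\|g\|_\infty\le C\varepsilon$.

Let $-1\le d\le m$, with $d\ge0$ if $i=0$. Then $2^{-id}\partial^dP_if$ is the convolution of $P_if$ with an $L^1$-normalized Schwartz kernel at scale $2^{-i}$. So (5.2) gives $|\partial^dP_if|\le C2^{id}\Phi/w_i$ on $J$. The weights are nondecreasing, and $w_j\le2^{(j-i)\ell}w_i$ for $i\le j$. Summing,
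$$2^{-jm}\|g\|_{C^m(J)}+2^j\|F\|_{L^\infty(J)}\le C\Phi/w_j.\tag{5.3}$$

**Step 3: terms containing $F'$.** The difference $S_k(f,\dots,f)-S_k(g,\dots,g)$ is a sum of $k$ terms of the form $S_k(g,\dots,g,F',f,\dots,f)$. In each, integrate by parts in the variable of $F'$. Use $\|\phi_j\|_\infty\le C2^j$ for the two boundary terms and $\|\phi_j'\|_1\le C2^j$ for the interior term. Since $|J|=1$, (5.3) gives
$$|S_k(f,\dots,f)-S_k(g,\dots,g)|\le C^k\varepsilon^{k-1}\Phi/w_j.\tag{5.4}$$

**Step 4: the smooth term.** Let $k=2d+1$ and $\eta=\zeta-s$. The gaps $\tau_{i+1}-\tau_i$ with even $i$ sum to $\eta$, and those with odd $i$ sum to $1-\eta$. Write these two vectors of gaps as $\eta\omega$ and $(1-\eta)\omega'$. Here $\omega$ and $\omega'$ range over the standard $d$-simplex, of volume $1/d!$. Then
$$\begin{gathered}S_k(g,\dots,g)=\int_0^1\phi_j(\tfrac12-\eta)\Psi_k(\eta)\,d\eta,\\ \Psi_k(\eta)=\eta^d(1-\eta)^d\iint\prod_{i=1}^kg(\tau_i)\,d\omega\,d\omega'.\end{gathered}$$

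Each $\tau_i\in J$ is an affine function of $\eta$ with slope in $[-1,1]$. Apply Leibniz' rule and the interpolation inequality
$$\|g^{(i)}\|_{L^\infty(J)}\le C\|g\|_{L^\infty(J)}^{1-i/m}\|g\|_{C^m(J)}^{i/m}.$$
This yields $\|\Psi_k\|_{C^m[0,1]}\le C^k\varepsilon^{k-1}\|g\|_{C^m(J)}$.

The kernel $\phi_j$ decays rapidly and all its moments vanish. Taylor's formula at $\eta=\frac12$ and (5.3) therefore give
$$|S_k(g,\dots,g)|\le C2^{-jm}\|\Psi_k\|_{C^m[0,1]}\le C^k\varepsilon^{k-1}\Phi/w_j.\tag{5.5}$$

**Step 5: absorption.** By (5.1), (5.4) and (5.5),
$$\Phi\le C+\Phi\sum_{k\ge3}C^k\varepsilon^{k-1}.$$
Choose $L$ so large that the sum is at most $\frac12$. Then $\Phi\le2C$ for every $Q$.

Let $Q\to\infty$ in (5.2). For $\chi\in C_c^\infty(L/2,4L)$ we obtain $\|\chi P_if_T\|_{C^d}\lesssim2^{i(d-\ell)}$ for $d=0,m$, uniformly in $T$. Hence
$$\|P_j(\chi f_T)\|_\infty\lesssim\sum_{i\ge0}2^{-i\ell}\min\{1,2^{(i-j)m}\}\lesssim2^{-j\ell}.$$
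So $\chi a_T$ is bounded in $\mathcal C^\ell$. Dilations and a finite partition of unity give (R$_\ell$). This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

We work with the bound
$$\|\psi V_T(t,s)\|_A\lesssim(t/s)^\beta\qquad(T>0,\ 1\le s\le t).\tag{6.1}$$

**Lemma 7.** *Under (S), (6.1) holds for every cutoff and every $\beta>\gamma(b)$. If (B) also holds, then (6.1) holds with $\beta=0$.*

*Proof.* Under (B), sum the series (2.2) for the system of Lemma 5 in $A(I)$. Use (2.3) on $[1,t_0]$.

For the first statement, fix $\gamma(b)<\gamma_1<\beta$. There are $\mu$ and $T_0$ such that $|tb(t)-\mu|\le\pi\gamma_1$ for $t\ge T_0$. Since $\int_0^{T_0/T}|a_T|\le MT_0$, (2.3) lets us assume $s\ge T_0/T$. Then $|2ta_T(t)+\mu|\le\pi\gamma_1$ for all $t\ge s$.

Fix $\rho_0>0$, and put $P=\pi/\rho_0$ and $I_\delta=[\rho_0-\delta,\rho_0+\delta]$. In the algebra $A$,
$$E(-P)V_T(t+P,t)=\mathrm{Id}+\int_0^Pa_T(t+h)\begin{pmatrix}0&e^{-2i\rho h}\\e^{2i\rho h}&0\end{pmatrix}dh+O(t^{-2}).$$
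The function $e^{2i\rho_0h}$ has mean zero on $[0,P]$, and $a_T$ is real. Therefore
$$\Big|\int_0^Pa_T(t+h)e^{\pm2i\rho_0h}dh\Big|\le\frac{\pi\gamma_1}{2t}\sup_{\vartheta}\int_0^P|\cos(2\rho_0h+\vartheta)|\,dh+O(t^{-2})=\frac{\gamma_1P}t+O(t^{-2}).$$

By translation and dilation, $\|\rho-\rho_0\|_{A(I_\delta)}=C\delta$. The identity $e^{ihx}-1=ix\int_0^he^{ih'x}dh'$ then gives
$$\|e^{\pm2i\rho h}-e^{\pm2i\rho_0h}\|_{A(I_\delta)}\lesssim\delta\qquad(0\le h\le P).$$
So, for sufficiently small $\delta$,
$$\|V_T(t+P,t)\|_{A(I_\delta)}\le1+\beta P/t+Ct^{-2}.$$
Multiply these bounds over consecutive periods, and use (2.3) on the last incomplete period. This gives $\|V_T(t,s)\|_{A(I_\delta)}\lesssim(t/s)^\beta$. A finite smooth partition of unity on $\operatorname{supp}\psi$ proves (6.1). ∎

**Lemma 8.** *If (6.1) holds with $0\le\beta<\theta$ and $\beta\le1-\kappa$, then (F) holds.*

*Proof.* Drop the index $T$ and put $d=t-s$. We may assume $d\ge2$. With $t_j=\min\{s+2^j-1,t\}$, we have the finite telescoping sum
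$$\psi\,[V(t,s)-E(d)]=\sum_{j\ge0}E(t-t_{j+1})\,\big[V(t_{j+1},t_j)-E(t_{j+1}-t_j)\big]\,\psi V(t_j,s).$$
Write the $j$th term as $E(t-t_{j+1})\int e^{i\rho y}K_j(y)\,dy$.

For a nonzero term, $2^j\le t_j\le2^js$. By (2.3), the kernel of the bracket is $O(2^{-j})$ in $L^\infty$. By (6.1), the kernel of $\psi V(t_j,s)$ is $O(2^{j\beta})$ in $L^1$. Hence $\|K_j\|_\infty\lesssim2^{j(\beta-1)}$.

By (2.3) again, $K_j$ is a fixed Schwartz function convolved with a measure of mass $O(2^{jM})$ supported in $|y|\le2^{j+1}$. Together these facts give
$$|K_j(y)|\lesssim2^{j(\beta-1)}\langle2^{-j}y\rangle^{-2}.$$
The factor $E(t-t_{j+1})$ translates the rows of $K_j$ by $\pm d+O(2^j)$. Summing in $j$, we obtain $K\in L^1$ with
$$\psi\,[V(t,s)-E(d)]=\int e^{i\rho y}K(y)\,dy,\qquad|K(y)|\lesssim\langle|y|-d\rangle^{\beta-1}.$$

Apply (2.4) with a cutoff equal to $1$ on $\operatorname{supp}\psi$. Below, $S\ge1$ is dyadic. On $|y|>d/2$, split according to $\langle|y|-d\rangle\sim S$. The contribution is at most
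$$Cd^{-\kappa}\sum_SS^{\beta-\theta}\lesssim d^{-\kappa}.$$
On $|y|\le d/2$, split according to $\langle y\rangle\sim S$. Since $1-\beta-\kappa\ge0$, the contribution is at most
$$Cd^{\beta-1}\sum_{S\le d}S^{1-\theta-\kappa}\le Cd^{-\kappa}\sum_SS^{\beta-\theta}\lesssim d^{-\kappa}.$$
The term $\psi E(d)$ has the same bound by (2.4). ∎

If $\theta>0$, Lemmas 7 and 8 give (F) under either hypothesis of Theorem 2. If $\theta=0$, only hypothesis (B) can occur. Then (F) follows from (6.1) with $\beta=0$ and Plancherel's theorem. Proposition 4 completes the proof of Theorem 2. ∎

## 7. Proof of Theorem 3

Suppose that (W) holds with some power of $\Lambda_0$. Fix a cutoff $\psi$ equal to $1$ near $\rho=1$. By (3.1),
$$\|\psi V(t,0)\|_{p,q}\lesssim\langle t\rangle^{-\kappa}.\tag{7.1}$$

### Part (a)

Let $\phi(y)=\int\psi(\rho)e^{i\rho y}d\rho$. This is a Schwartz function, so (2.2) and Lemma 6 give
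$$\int\psi(\rho)V_{+-}(t,0,\rho)\,d\rho=\int_0^ta(\tau)\phi(t-2\tau)\,d\tau+O(\varepsilon^3t^{-\sigma}).$$
By Fourier inversion, $\int\phi(y)(1+\cos(t-y))\,dy=\pi e^{it}$. As $t\to\infty$, the integral on the right is therefore
$$-\frac{\pi\varepsilon}4(t/2)^{-\sigma}\big(e^{it}+o(1)\big).$$
For small $\varepsilon$ and large $t$, the left side has modulus at least $c\varepsilon t^{-\sigma}$. Since $\sigma<\kappa$, this contradicts (7.1) and (2.5). ∎

### Part (b)

Write $\gamma=\gamma(b)>0$. We show that (7.1) forces both $\gamma\le\theta$ and $\gamma\le1-\kappa$.

**A monotonicity formula.** The function $(1+t)a(t)\cos2t$ is periodic with mean $\gamma$. Write it as $\gamma+g'(t)$, with $g$ periodic and Lipschitz. Let $w$ solve
$$w'=\big(i(1+i\eta)Z+aX\big)w+f,\qquad\eta\in\mathbb R,\tag{7.2}$$
and put
$$\mathcal P=2\operatorname{Re}\big(e^{-2it}w_+\overline{w_-}\big)-\frac{2g(t)}{1+t}|w|^2.$$
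Direct differentiation gives
$$\begin{aligned}(e^{-2it}w_+\overline{w_-})'&=e^{-2it}a|w|^2+O(|f||w|),\\(|w|^2)'&=O(|\eta|+\langle t\rangle^{-1})|w|^2+O(|f||w|).\end{aligned}$$
Therefore
$$\mathcal P'=\frac{2\gamma+O(|\eta|+\langle t\rangle^{-1})}{1+t}|w|^2+O(|f||w|),\qquad|\mathcal P|\le\big(1+O(\langle t\rangle^{-1})\big)|w|^2.$$
Fix $0<\beta<\gamma$. There are $t_0,\eta_0,c,C>0$ such that, for $t\ge t_0$ and $|\eta|\le\eta_0$,
$$\big(\langle t\rangle^{-2\beta}\mathcal P\big)'\ge c\langle t\rangle^{-2\beta-1}|w|^2-C\langle t\rangle^{1-2\beta}|f|^2.\tag{7.3}$$

Take $\eta=0$, $f=0$ and $w(t_0)=(e^{2it_0},1)$. If $t_0$ is large, then $\mathcal P(t_0)>0$. By (7.3), there is a vector $v_0$ with
$$|V(t,0,1)v_0|\gtrsim t^\beta\qquad(t\ge t_0).\tag{7.4}$$

**Proof that $\gamma\le\theta$.** We use a Knapp example. Let $\beta'>\gamma$. We have
$$\partial_\rho V(t,0)=\int_0^tV(t,\tau)\,iZ\,V(\tau,0)\,d\tau.$$
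So Lemma 7 gives $|\partial_\rho V(t,0,\rho)|\lesssim t^{1+\beta'}$ near $\rho=1$. By (7.4), for each large $t$ some entry $m$ of $V(t,0,\cdot)$ satisfies $|m(1)|\gtrsim t^\beta$ and
$$|m(\rho)-m(1)|\le\tfrac12|m(1)|\quad\text{for }|\rho-1|\le\delta:=c\,t^{\beta-\beta'-1}.$$

Let $\hat h(\xi)=\chi((\xi_1-1)/\delta,\ \xi'/\sqrt\delta)$, where $\chi$ is a fixed bump function supported in a small ball about $0$. Then $\|h\|_2^2/\|h\|_p^2\sim\delta^r$. Pairing $m(|D|)h$ with $h$ gives $\|\psi m\|_{p,q}\gtrsim t^\beta\delta^r$. By (7.1),
$$\beta-r(1+\beta'-\beta)\le-\kappa.$$
Letting $\beta,\beta'\to\gamma$ gives $\gamma\le r-\kappa=\theta$.

**Proof that $\gamma\le1-\kappa$.** Suppose not, and choose $\beta$ with $\max\{0,1-\kappa\}<\beta<\gamma$. With $v_0$ from (7.4), define
$$K(t,y)=\frac1{2\pi}\int e^{-i\rho y}\psi(\rho)V(t,0,\rho)v_0\,d\rho.$$
This function is Schwartz in $y$ and solves $\partial_tK=-Z\partial_yK+aXK$. By (7.1) and (2.5),
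$$|K(t,y)|\lesssim\langle t\rangle^{-\kappa}\langle y\rangle^{n+1}.\tag{7.5}$$

For $0<\eta\le\eta_0$, put
$$w^\pm_\eta(t)=\int_{\pm y>0}e^{iy-\eta|y|}K(t,y)\,dy.$$
Integration by parts shows that $w_\eta^\pm$ solves (7.2) with parameter $\pm\eta$ and forcing $f=\pm ZK(t,0)$. By (7.5), $|f|\lesssim\langle t\rangle^{-\kappa}$, and $w^\pm_\eta$ is bounded in $t$ for each fixed $\eta$. Thus $\langle t\rangle^{-2\beta}\mathcal P\to0$. Integrating (7.3) gives
$$\int_{t_0}^\infty\langle t\rangle^{-2\beta-1}|w_\eta^\pm|^2\,dt\lesssim\|K(t_0,\cdot)\|_1^2+\int_{t_0}^\infty\langle t\rangle^{1-2\beta-2\kappa}\,dt.$$
The right side is finite and independent of $\eta$.

As $\eta\to0$, we have $w_\eta^+(t)+w_\eta^-(t)\to V(t,0,1)v_0$ for each $t$. Fatou's lemma gives
$$\int_{t_0}^\infty\langle t\rangle^{-2\beta-1}|V(t,0,1)v_0|^2\,dt<\infty,$$
which contradicts (7.4). ∎
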